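# A short proof of the trace theorem for analysis-suitable $G^1$ interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collin, Sangalli and Takacs determined which spline traces and transversal derivatives are attained by $C^1$ isogeometric functions on an analysis-suitable $G^1$ interface. We prove their theorem, its converse and their locking theorem by one short argument, valid for any two-patch geometry and any transversal direction. We also show that their description of general interfaces is false as stated. We replace the approximation claim drawn from it by an exact criterion for optimal order.

## 1. Previous results and what is new

Let $\mathcal S^q_k$ be the space of $C^k$ splines of degree at most $q$ on a given mesh of $[0,1]$. Let $\mathcal P^q$ be the polynomials of degree at most $q$, so that $\mathcal S^q_k=\mathcal P^q$ for $k\ge q$.

Collin, Sangalli and Takacs [1] introduced analysis-suitable $G^1$ (AS $G^1$) parametrizations. They studied the space $T$ of pairs (trace, transversal derivative) of $C^1$ isogeometric functions of degree $p$ and regularity $r\ge1$ on two patches. In the numbering of the arXiv version, they state the following.

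- **Theorem 1, the main theorem.** On an AS $G^1$ interface, $\mathcal S^p_{r+1}\times\mathcal S^{p-1}_r\subset T$.
- **Theorem 2, locking.** For $r=p-1$ and nontrivial gluing data, the factors of a product subspace of $T$ have bounded dimension.
- **Theorem 3.** If one patch is the identity, $T$ equals an explicit product of spline spaces.

The last step of their proof of Theorem 1 is a short degree count. The work lies in their Propositions 1 and 2. These compute the gluing data by determinants, split one gluing function into two, build a transversal field on each side, show that the two fields agree, and invert the Jacobians to compare $C^1$ continuity with $G^1$ continuity of the graph. Theorems 2 and 3 then receive separate proofs.

Kapl, Sangalli and Takacs [2, §4] describe $T$ exactly for AS $G^1$ data, building on that derivation. Hasanova, Takacs and Takacs [4] prove optimal, degree-robust error estimates on AS $G^1$ multi-patch domains. They define AS $G^1$ through the common transversal field and quote the basic expansion from [1]. The survey [3, §3.2] deduces from Theorem 3 that AS $G^1$ is necessary for optimal approximation.

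**The simplification.** We choose an arbitrary transversal field first and let the gluing data be coordinates with respect to it. One scalar product then replaces both propositions. No graph surfaces, determinants, inverse Jacobians or B-splines are needed. Every step is reversible, so a single criterion, (4) below, gives Theorem 1, its converse, Theorem 2 and the valid inclusion in Theorem 3. The whole proof is Section 3, and it uses no outside result.

The chain rule computation, the lift that is linear in $u$, and the degree count have their origin in [1]. Formula (3) is in [2] for AS $G^1$ data. Common transversal fields are classical in surface design [5]. Our contribution to the main theorem is to reduce its proof to these ingredients and to obtain the companion results from the same argument.

**Further results.** Section 4 gives a counterexample to the equality in Theorem 3 of [1]. Section 5 proves that, for $r\le p-2$, the approximation order is optimal exactly when the interface is AS $G^1$ on each knot interval of the geometry. To our knowledge both are new. Neither is needed for the main theorem.

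## 2. Setting and statement

Fix $p,r\ge1$ and write $\mathcal S=\mathcal S^p_r$. The index $s$ ranges over $\{L,R\}$. Let
$$F_L:[-1,0]\times[0,1]\to\Omega_L,\qquad F_R:[0,1]^2\to\Omega_R$$
be bijective tensor-product spline maps of degree $p$ and regularity $r$, with nonsingular Jacobians. The patches $\Omega_s\subset\mathbb R^2$ meet exactly in the curve $\Gamma$ parametrized by $\gamma(v)=F_L(0,v)=F_R(0,v)$. Put
$$\Omega=\Omega_L\cup\Omega_R,\qquad t=\gamma',\qquad a_s=\partial_uF_s(0,\cdot).$$

The space $\mathcal V^1$ consists of the $\phi\in C^1(\Omega)$ for which both $\phi\circ F_s$ are tensor-product splines of degree $p$ and regularity $r$. A function that is $C^1$ on each closed patch is in $C^1(\Omega)$ exactly when its two gradients agree on $\Gamma$. Indeed, a first-order expansion valid on both patches is valid on their union.

A *transversal field* is any map $d:[0,1]\to\mathbb R^2$ such that $(d(v),t(v))$ is a basis for every $v$. Its *gluing data* are the coordinates $\alpha_s,\beta_s$ in
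$$a_s=\alpha_s\,d+\beta_s\,t. \tag{1}$$
Since the Jacobians are nonsingular, $\alpha_s$ never vanishes. The trace space is
$$T_d=\bigl\{\bigl(\phi\circ\gamma,\ (\nabla\phi\circ\gamma)\cdot d\bigr):\phi\in\mathcal V^1\bigr\}.$$

In [1], the interface is called AS $G^1$ if there are $\alpha_s,\beta_s\in\mathcal P^1$, subject to the standing condition $\alpha_L\alpha_R>0$, such that
$$\frac{a_L-\beta_Lt}{\alpha_L}=\frac{a_R-\beta_Rt}{\alpha_R}.$$
The common value is the field $d$ used there, and the equation is just (1). Thus *AS $G^1$ means that some transversal field has gluing data in $\mathcal P^1$*. The sign condition is automatic, because the patches lie on opposite sides of $\Gamma$.

**Theorem A.** *Let $d$ be any transversal field.*

*(a) For $1\le m\le p$ and $0\le n\le p$, the following are equivalent:*

1. *$\alpha_s\in\mathcal S^{p-n}_r$ and $\beta_s\in\mathcal S^{p-m+1}_r$ for both $s$;*
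2. *$\mathcal S^m_{r+1}\times\mathcal S^n_r\subset T_d$;*
3. *$\mathcal P^m\times\mathcal P^n\subset T_d$.*

*In particular, since $\mathcal S^1_r=\mathcal P^1$,*
$$\mathcal S^p_{r+1}\times\mathcal S^{p-1}_r\subset T_d\iff\alpha_L,\alpha_R,\beta_L,\beta_R\in\mathcal P^1 .$$

*(b) Suppose the gluing data lie in $\mathcal P^1$ and $r=p-1$. Let $G_0,G_1$ be linear spaces with $G_0\times G_1\subset T_d$. If some $\beta_s\not\equiv0$, then $\dim G_0\le p+2$. If $\alpha_L,\alpha_R$ are linearly independent, then $\dim G_1\le p$.*

The implication "$\Leftarrow$" in the last display is Theorem 1 of [1]. Part (b) is Theorem 2 of [1], with the bounds obtained there.

## 3. Proof of Theorem A

For $g_0\in C^1[0,1]$ and any function $g_1$, put
$$b_s=\alpha_sg_1+\beta_sg_0'.$$

**Lemma.** *Let $\phi$ be $C^1$ on each patch, with $\phi\circ\gamma=g_0$. Then $\phi$ is in $C^1(\Omega)$ and satisfies $(\nabla\phi\circ\gamma)\cdot d=g_1$ if and only if $\partial_u(\phi\circ F_s)(0,\cdot)=b_s$ for both $s$.*

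*Proof.* Let $w_s$ be the gradient of $\phi|_{\Omega_s}$ along $\gamma$. By the chain rule and (1),
$$w_s\cdot t=g_0',\qquad \partial_u(\phi\circ F_s)(0,\cdot)=w_s\cdot a_s=\alpha_s\,(w_s\cdot d)+\beta_sg_0'. \tag{2}$$
The last expression equals $b_s$ exactly when $w_s\cdot d=g_1$. If this holds for both $s$, then $w_L=w_R$, because $(d,t)$ is a basis. ∎

It follows that
$$T_d=\{(g_0,g_1):\ g_0,\ b_L,\ b_R\in\mathcal S\}. \tag{3}$$
For "$\subset$", the value and the $u$-derivative of a tensor-product spline at $u=0$ lie in $\mathcal S$. For "$\supset$", define $\phi$ by $\phi\circ F_s=g_0(v)+u\,b_s(v)$.

Since $T_d$ is linear, we may test the pairs $(g_0,0)$ and $(0,g_1)$ separately. So, for linear spaces $G_0,G_1$,
$$G_0\times G_1\subset T_d\iff G_0\subset\mathcal S,\quad \beta_sG_0'\subset\mathcal S,\quad\alpha_sG_1\subset\mathcal S\quad(s=L,R). \tag{4}$$
Finally, for any function $f$ and $0\le j\le p$,
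$$f\,\mathcal P^j\subset\mathcal S\iff f\in\mathcal S^{p-j}_r\iff f\,\mathcal S^j_r\subset\mathcal S. \tag{5}$$
The first condition gives the second on multiplying $f$ by $1$ and by $v^j$. The second gives the third because degrees add, and the third contains the first.

**(a)** Differentiation maps $\mathcal S^m_{r+1}$ onto $\mathcal S^{m-1}_r$ and $\mathcal P^m$ onto $\mathcal P^{m-1}$. In (4), apply (5) with $(f,j)=(\beta_s,m-1)$ and $(f,j)=(\alpha_s,n)$.

**(b)** Suppose $\beta_s\not\equiv0$ and $g_0\in G_0$. By (4), $g_0'$ is $C^{p-1}$ wherever $\beta_s\ne0$. So the degree $p$ spline $g_0$ can break only at the zero of $\beta_s$, if there is one, and it is $C^{p-1}$ there. Hence $\dim G_0\le p+2$.

If $\alpha_L,\alpha_R$ are independent, they span $\mathcal P^1$. By (4) and (5), $G_1\subset\mathcal S^{p-1}_{p-1}=\mathcal P^{p-1}$. ∎

**Remark.** The proof allows arbitrary knots. It also applies unchanged to two patches of a $G^1$ surface: take $d$ in the common tangent plane and use tangential gradients. This gives the surface version in [1] without the assumption made there that the surface projects injectively onto a plane.

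## 4. Theorem 3 of [1]

Let $F_L$ be the identity and $d=(1,0)$, so that $\alpha_L=1$ and $\beta_L=0$. Let $p_\alpha$ and $p_\beta$ be the largest degrees of the pieces of $\alpha_R$ and $\beta_R$. Theorem 3 of [1] asserts that
$$T_d=\begin{cases}\mathcal S\times\mathcal S^{p-p_\alpha}_r&\text{if }\beta_R\equiv0,\\[2pt] \mathcal S^{\min\{p,\,p-p_\beta+1\}}_{r+1}\times\mathcal S^{p-p_\alpha}_r&\text{otherwise.}\end{cases}$$

In the first case, (3) gives $T_d=\mathcal S\times\{g_1\in\mathcal S:\alpha_Rg_1\in\mathcal S\}$. This contains the asserted space, and equals it when all pieces of $\alpha_R$ have the same degree.

In the second case, Theorem A(a) gives the inclusion "$\supset$". Together with $T_d\subset\mathcal S\times\mathcal S$, it also shows that neither degree can be raised. Equality can fail, because the two terms of $b_R$ can cancel.

**Example 1.** Let $p\ge2$ and
$$F_R(u,v)=\bigl(u(1+v),\ v+uv(1+v)\bigr).$$
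This map has the smooth inverse $v=y/(1+x)$, $u=x/(1+v)$. Here $\alpha_R=1+v$ and $\beta_R=v(1+v)$, so the asserted equality would limit traces to degree $p-1$. But
$$\phi=y^p(1-px)\ \text{ on }\Omega_L,\qquad \phi=\Bigl(\frac y{1+x}\Bigr)^p\ \text{ on }\Omega_R$$
belongs to $\mathcal V^1$ and has trace $v^p$.

This interface is in fact AS $G^1$. For $\tilde d=(1,v)$ we have $a_L=\tilde d-vt$ and $a_R=(1+v)\tilde d$. By Theorem B below, the order is optimal when $r\le p-2$, although $\deg\beta_R=2$. So Corollary 1 of [1], which excludes optimal order whenever $\deg\beta_R>1$, also fails.

## 5. The exact criterion for optimal order

Fix a geometry with a uniform mesh of size $h_0$, called the initial mesh. Let $\mathcal V^1_h$ be the space on the refined mesh of size $h=h_0/N$, and put
$$E_k(\phi,h)=\inf_{\phi_h\in\mathcal V^1_h}\|\phi-\phi_h\|_{H^k(\Omega)}.$$
Call the interface *locally AS $G^1$* if on each closed initial knot interval some transversal field has gluing data in $\mathcal P^1$. For Bézier patches this is the same as AS $G^1$.

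**Theorem B.** *Let $1\le r\le p-2$ and $k\in\{0,1,2\}$.*

*(a) If the interface is locally AS $G^1$, then $E_k(\phi,h)=O(h^{p+1-k})$ for every $\phi\in C^\infty(\mathbb R^2)$.*

*(b) Otherwise there are a monomial $\phi$ of degree at most $p$ and a constant $c>0$ such that $E_k(\phi,h)\ge c\,h^{p+1/2-k}$ for all small $h$.*

For AS $G^1$ domains, the estimates of [4] are much stronger than (a). Our proof of (a) follows the same plan, a tensor-product approximant with an edge correction.

The maps $F_s$ are $C^{1,1}$ diffeomorphisms. We may therefore measure all errors in the parameter domains.

### Proof of (a)

We use the quasi-interpolant of de Boor and Fix [6]. For $q\ge1$ and a fine enough uniform mesh on a compact interval $I$, it is a linear map $Q_q$ from $C^\infty(I)$ to the $C^{q-1}$ splines of degree $q$. Its B-spline coefficients are combinations of derivatives at freely chosen points of the supports, and
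$$\|(f-Q_qf)^{(j)}\|_\infty\le Ch^{q+1-j}\|f^{(q+1)}\|_\infty\qquad(0\le j\le q). \tag{6}$$
For the first and last $q+1$ coefficients we choose the endpoints of $I$. Then $Q_qf$ and $f$ agree to order $q$ at both endpoints. We apply $Q_q$ separately on each initial knot interval.

Put $f_s=\phi\circ F_s$ and $f_0=\phi\circ\gamma$. Let $c_s=\partial_uf_s(0,\cdot)=(\nabla\phi\circ\gamma)\cdot a_s$, which is a $C^r$ function. By the endpoint property, $\tilde f_s=(Q_p\otimes Q_p)f_s$ is a tensor-product spline of regularity $r$ with
$$\tilde f_s(0,\cdot)=Q_pf_0,\qquad\partial_u\tilde f_s(0,\cdot)=Q_pc_s.$$
Applying (6) in each variable gives $\|f_s-\tilde f_s\|_{W^{k,\infty}}=O(h^{p+1-k})$.

On each initial interval take a field $d$ with linear gluing data. It is smooth there, by (1). At an initial knot use either adjacent field, since the Lemma needs no continuity of $d$. With $f_1=(\nabla\phi\circ\gamma)\cdot d$, formula (2) gives $c_s=\alpha_sf_1+\beta_sf_0'$. Set
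$$g_0=Q_pf_0,\qquad g_1=Q_{p-1}f_1,\qquad b_s=\alpha_sg_1+\beta_sg_0'.$$
Inside an initial interval, $b_s$ is a spline of degree $p$ and class $C^{p-2}\subset C^r$. At the endpoints it agrees with $c_s$ to order $p-1\ge r$. Hence $b_s\in\mathcal S$. By (6), the spline $e_s=b_s-Q_pc_s\in\mathcal S$ satisfies $\|e_s^{(j)}\|_\infty=O(h^{p-j})$ for $j\le2$.

Let $\chi(u)=u\,(1-|u|/h)_+^{p-1}$. On each side of $0$ this is a $C^{p-2}$ spline of degree $p$, with $\chi(0)=0$, $\chi'(0)=1$ and $\|\chi^{(i)}\|_\infty=O(h^{1-i})$ for $i\le 2$. Define
$$\phi_h\circ F_s=\tilde f_s+\chi(u)\,e_s(v).$$
At $u=0$ this has value $g_0$ and $u$-derivative $b_s$, so $\phi_h\in\mathcal V^1_h$ by the Lemma. The correction is $O(h^{p+1-k})$ in $W^{k,\infty}$, which proves (a). ∎

### Proof of (b)

Let $I$ be an initial interval on which no field has linear gluing data. On $I$ write $a_R=\lambda a_L+\mu t$. The functions $\lambda,\mu$ are rational without poles on $I$, and $\lambda$ has no zero there. Put
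$$Z=\{(g_0,g_1)\in\mathcal P^p\times\mathcal P^p:\ \lambda g_1+\mu g_0'\in\mathcal P^p\}.$$
This is a space of syzygies of the kind studied in [7], and it does not depend on $h$.

For a function $f(u,v)$, let $J_vf\in\mathbb R^{2p+1}$ list the numbers $\partial_v^jf(0,v)$ for $0\le j\le p$ and $\partial_u\partial_v^jf(0,v)$ for $0\le j\le p-1$. Let
$$Z_v=\{J_v(g_0+ug_1):(g_0,g_1)\in Z\}.$$

**Step 1: $Z_v$ is a proper subspace for every $v\in I$.** Suppose that $Z_v=\mathbb R^{2p+1}$ for some $v$. Then every $g_0\in\mathcal P^p$ occurs as a first component in $Z$, and $\{g_1:(0,g_1)\in Z\}$ has dimension at least $p$.

Write $\lambda=\alpha_R/\alpha_L$ with coprime polynomials, neither of which vanishes on $I$. Let $\delta$ be the larger of their degrees. Then $\{g_1:(0,g_1)\in Z\}=\alpha_L\mathcal P^{p-\delta}$, where $\mathcal P^j=\{0\}$ for $j<0$. Hence $\delta\le1$, and $\alpha_L,\alpha_R$ span $\mathcal P^\delta$.

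Since every $g_0$ occurs,
$$\alpha_L\mu\,\mathcal P^{p-1}\subset\alpha_L\mathcal P^p+\alpha_R\mathcal P^p=\mathcal P^{p+\delta}.$$
Therefore $\alpha_L\mu\in\mathcal P^{1+\delta}=\alpha_L\mathcal P^1+\alpha_R\mathcal P^1$. Write $\alpha_L\mu=\alpha_L\beta_R-\alpha_R\beta_L$ with $\beta_s\in\mathcal P^1$. Then $d=(a_L-\beta_Lt)/\alpha_L$ satisfies (1) on $I$ with linear gluing data, a contradiction.

**Step 2: choice of $\phi$.** The map $F_L$ is polynomial and nonsingular on the initial cell next to $\{0\}\times I$. Composition with it is therefore invertible on Taylor expansions of order $p$. So for each $v\in I$ the vectors $J_v(\phi\circ F_L)$ span $\mathbb R^{2p+1}$ as $\phi$ runs over the monomials of degree at most $p$. By Step 1, at each $v$ one of the finitely many functions
$$\rho_\phi(v)=\operatorname{dist}\bigl(J_v(\phi\circ F_L),Z_v\bigr)$$
is positive. Each $\rho_\phi$ is bounded, and it is measurable as an infimum of continuous functions. Fix a monomial $\phi$ with $\int_I\rho_\phi^2>0$.

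**Step 3: the lower bound.** Let $\phi_h\in\mathcal V^1_h$, $f=\phi\circ F_L$ and $g=\phi_h\circ F_L$. Take a mesh cell $K=[-h,0]\times I'$ with $I'\subset I$, and an interior point $v$ of $I'$.

On $I'$, the functions $g_0=g(0,\cdot)$ and $g_1=\partial_ug(0,\cdot)$ are polynomials. By (2) with $d=a_L$, the rational function $\lambda g_1+\mu g_0'$ agrees on $I'$ with a polynomial of degree at most $p$. Hence $(g_0,g_1)\in Z$ and $J_vg\in Z_v$.

Let $\pi$ be the Taylor polynomial of $f$ of total degree $p$ at $(0,v)$. Then $J_v\pi=J_vf$ and $\|f-\pi\|_{H^k(K)}\le Ch^{p+2-k}$. Scaling and equivalence of norms on polynomials of bidegree $(p,p)$ give
$$\rho_\phi(v)\le|J_v(\pi-g)|\le Ch^{k-p-1}\|\pi-g\|_{H^k(K)}\le Ch^{k-p-1}\|f-g\|_{H^k(K)}+Ch.$$
Square, integrate over $I'$, and sum over the cells:
$$0<\int_I\rho_\phi^2\le Ch^{2k-2p-1}\|\phi-\phi_h\|^2_{H^k(\Omega)}+Ch^2 .$$
The constants do not depend on $h$ or $\phi_h$. For small $h$ this proves (b). ∎

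For $p=4$ and $k=2$, the lower bound is the rate $h^{5/2}$ predicted in [1] for the quadratically distorted rectangle.

**Example 2.** The word "locally" cannot be dropped from Theorem B. Take $r=1$, $p\ge3$, $h_0=\frac12$, $F_L$ the identity, and
$$F_R(u,v)=\bigl(u(1+v),\ v+u\mu(v)\bigr),\qquad\mu(v)=(v-\tfrac12)_+^2 .$$
This map is injective and nonsingular, because $y=v+x\mu(v)/(1+v)$ has positive $v$-derivative for each fixed $x\ge0$.

The field $(1,0)$ has linear gluing data on $[0,\frac12]$. On $[\frac12,1]$, the field $d=(1,v-2)$ gives $a_L=d-(v-2)t$ and $a_R=(1+v)d+\frac94t$. So the order is optimal. The interface is not AS $G^1$, since otherwise $\mu=\beta_R-\alpha_R\beta_L/\alpha_L$ would be a single rational function on $[0,1]$.
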